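\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Oq}{\mathcal O_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\bf The automorphism group of\\ the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-Onsager algebra $\Oq$ is defined by two generators $A,B$ and the $q$-Dolan/Grady relations. We determine its automorphism group, over any field of characteristic zero and for any $q$ that is not a root of unity. This group is the semidirect product of the free group on the two Lusztig automorphisms and a dihedral group of order $8$. We obtain the same answer for the Poisson limit of $\Oq$. We also determine the birational automorphisms of that limit; they form a free product, extended by the same dihedral group. The quantum and Poisson problems are linked by reduction to roots of unity, where the alternating words of Terwilliger control the center.
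\end{abstract}

\section{Introduction}

The $q$-Onsager algebra $\Oq$ arose in the theory of tridiagonal pairs \cite{T01} and in the study of integrable systems with a boundary \cite{Bas}. It is a basic example of a coideal subalgebra for an affine quantum symmetric pair \cite{Kolb}. It has two generators $A,B$; see Definition \ref{def:Oq}. Its associated graded algebra is the positive part $U_q^+$ of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{T17}.

\medskip
\noindent Much work has gone into finding good coordinates on $\Oq$. Baseilhac and Shigechi presented a current algebra $\mathcal A_q$ for $\Oq$ \cite{BS}. As a step toward understanding $\mathcal A_q$, Terwilliger introduced the alternating PBW basis for $U_q^+$ \cite{T19}. He later showed that $\mathcal A_q$ is the tensor product of $\Oq$ and a polynomial algebra \cite{T21}. By now $\Oq$ has root vectors \cite{BK}, a Drinfeld presentation \cite{LW}, alternating PBW bases \cite{Zhu}, and an FRT presentation \cite{BG}. Each of these structures is built from the pair $A,B$. We ask how far this pair is determined by the algebra itself.

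\medskip
\noindent One can swap $A,B$ and change their signs; this gives a dihedral group $D$ of order $8$. Baseilhac and Kolb \cite{BK} found two automorphisms $L_A,L_B$ of infinite order, called the Lusztig automorphisms. Our main result is that there are no further symmetries:
\begin{equation}\label{eq:main}
\Aut(\Oq)=\bigl(\langle L_A\rangle * \langle L_B\rangle\bigr)\rtimes D .
\end{equation}
This is Theorem \ref{thm:main}. It holds over every field of characteristic zero and for every $q$ that is not a root of unity. It also determines the automorphisms of $\mathcal A_q$ in terms of those of its center.

\medskip
\noindent We mention some related results. The automorphisms of $U_q(\slt)$ were found by Alev and Chamarie \cite{AC}, and those of $U_q^+(\mathfrak g)$ in finite type by Yakimov \cite{Yak}. The theorem of Yakimov says that every automorphism is graded. For algebras with a braid group action the automorphisms can have unbounded degree, and much less is known; see \cite{Wang} for recent work on $U_q(\mathfrak g)$. The results closest in form to (\ref{eq:main}) are commutative and finite-dimensional. They are the theorem of \`El'-Huti on Markov cubic surfaces \cite{EH} and the theorem of March\'e and Simon on $SL_2$ character varieties \cite{MS}. The algebra $\Oq$ has infinite Gelfand--Kirillov dimension. To our knowledge, its automorphism group has not been determined before.

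\medskip
\noindent Our proof has two parts. The first concerns the Poisson limit $P$ of $\Oq$, which is a polynomial algebra in infinitely many variables. Let $K$ denote its field of fractions. To each $f\in K$ we attach a $2\times2$ matrix $M_f$ that depends on a spectral parameter $z$. Suppose that $f$ is the image of a generator under an automorphism. We show that the operator $\{f,\cdot\}+M_f$ is regular at $z=\infty$, and that this forces the leading coefficient of $M_f$ to have a very special kernel. An explicit birational automorphism then simplifies $f$. In this way we find $\Aut(K)$, and then $\Aut(P)$.

\medskip
\noindent In the second part we reduce an automorphism of $\Oq$ modulo primes at which $q$ becomes a root of unity, and let it act on the center. This strategy is taken from the work of Tsuchimoto \cite{Tsu} and Belov-Kanel and Kontsevich \cite{BKK} on the Weyl algebra. The Poisson structure on the center goes back to \cite{DKP}; see \cite{BeK} for quantum affine algebras. To identify the center we use the alternating words from \cite{T19}.

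\medskip
\noindent Here is the plan. Section 2 contains the definitions concerning $\Oq$. In Section 3 we introduce $P$ and the matrices $M_f$. Section 4 contains the main step, on the leading coefficient of $M_f$. In Section 5 we construct some automorphisms of $K$, and in Section 6 we find $\Aut(K)$ and $\Aut(P)$. Sections 7, 8 treat integral forms and roots of unity. In Section 9 we prove (\ref{eq:main}). Section 10 lists some open problems.

\section{The algebra $\Oq$}

Fix a field $\FF$ of characteristic zero, and a nonzero $q\in\FF$ that is not a root of unity. Write $[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$.

\begin{definition}\label{def:Oq}\rm
(See \cite{Bas,T01}.) The $\FF$-algebra $\Oq$ has generators $A,B$ and relations
\begin{align}
[A,[A,[A,B]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[B,A],\label{eq:DG1}\\
[B,[B,[B,A]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A,B].\label{eq:DG2}
\end{align}
We filter $\Oq$ by giving $A,B$ degree $1$.
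\end{definition}

\noindent If the right-hand sides are replaced by $0$, we get the $q$-Serre relations, which define $U_q^+$. We call the generators of $U^+_q$ by the names $x,y$. By \cite{Dam93} and \cite[Corollary 3.7]{T19}, the component of $U_q^+$ of degree $n$ has dimension $d_n$, where
\begin{equation}\label{eq:dn}
\sum_{n\ge0}d_nt^n=\prod_{n\ge1}\frac1{(1-t^{2n-1})^2(1-t^{2n})}.
\end{equation}

\noindent Let $\sigma$ denote the automorphism of $\Oq$ that exchanges $A,B$. By \cite{BK,T18} there is an automorphism $L_A$ of $\Oq$ that fixes $A$ and satisfies
\begin{equation}\label{eq:LA}
L_A^{\pm1}(B)=B+\frac{q^{\pm1}A^2B-(q+q^{-1})ABA+q^{\mp1}BA^2}{(q-q^{-1})(q^2-q^{-2})}.
\end{equation}
Put $L_B=\sigma L_A\sigma$. The sign changes $A\mapsto\pm A$, $B\mapsto\pm B$ commute with $L_A,L_B$.

\begin{definition}\rm
Let $D$ denote the group of signed permutations of two symbols. Let $\Gamma=(\mathbb Z*\mathbb Z)\rtimes D$, where the sign changes act trivially on $\mathbb Z*\mathbb Z$ and the transposition exchanges the two generators.
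\end{definition}

\noindent The above remarks give a homomorphism $\Gamma\to\Aut(\Oq)$ that sends the two generators of $\mathbb Z*\mathbb Z$ to $L_A,L_B$. We will show that it is bijective.

\section{The Poisson algebra $P$}

In Sections 3--6 we work over an arbitrary field $\kk$ of characteristic zero. An automorphism of a Poisson algebra is required to be $\kk$-linear and to preserve the bracket.

\begin{definition}\rm
Let $P$ denote the commutative Poisson algebra with generators $a,b$ and relations
\begin{equation}\label{eq:PDG}
\{a,\{a,\{a,b\}\}\}=(a^2-4)\{a,b\},\qquad \{b,\{b,\{b,a\}\}\}=(b^2-4)\{b,a\}.
\end{equation}
A {\it Lie monomial} is an iterated bracket of the letters $a,b$. A {\it Poisson monomial} is a product of Lie monomials, and its {\it length} is its number of letters. Let $P_{\le N}$ denote the span of the Poisson monomials of length at most $N$.
\end{definition}

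\noindent The group $D$ acts on $P$, and we again write $\sigma$ for the exchange of $a,b$. Abbreviate
\[
\Delta=a^2-4,\qquad b_0=b,\qquad b_{j+1}=\{a,b_j\},
\]
so that $b_3=\Delta b_1$. Let $z$ be an indeterminate, and put
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\omega=\begin{pmatrix}0&1\\z&0\end{pmatrix}.
\]
Define $J=\frac a2H+E-F$. We let $\{f,\cdot\}$ act entrywise on matrices, and coefficientwise on series in $z$.

\medskip
\noindent The next lemma is a Poisson version of the coaction of $U_q(\widehat{\mathfrak{sl}}_2)$ on $\Oq$. It is a loop analog of the structure found by Bondal \cite{Bon} on unitriangular matrices.

\begin{lemma}\label{lem:M}
There is a derivation $f\mapsto M_f$ from $P$ to $\slt(P[z^{\pm1}])$ such that
\[
M_a=J,\qquad M_b=-\tfrac b2H+zF-z^{-1}E,
\]
and for $f,g\in P$,
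\begin{align}
M_{\{f,g\}}&=\{f,M_g\}-\{g,M_f\}+[M_f,M_g],\label{eq:flat}\\
M_{\sigma(f)}&=\omega\,\sigma(M_f)\,\omega^{-1}.\label{eq:swap}
\end{align}
\end{lemma}
\begin{proof}
Tensor $P$ with the symmetric algebra of the Lie algebra $\slt(\kk[z^{\pm1}])$, taken modulo the square of its augmentation ideal. The result is a Poisson algebra $\widehat P=P\oplus\slt(P[z^{\pm1}])$ in which
\begin{align*}
(f+M)(g+N)&=fg+(fN+gM),\\
\{f+M,g+N\}&=\{f,g\}+(\{f,N\}-\{g,M\}+[M,N]).
\end{align*}
The map $f+M\mapsto\sigma(f)+\omega\sigma(M)\omega^{-1}$ is an automorphism of $\widehat P$ that exchanges $\hat a=a+M_a$ and $\hat b=b+M_b$. So it suffices to show that $\hat a,\hat b$ satisfy the first relation in (\ref{eq:PDG}). We have
\[
[J,H]=-2(E+F),\qquad [J,E+F]=aJ-\tfrac\Delta2H,\qquad(\ad J)^3=\Delta\ad J.
\]
Applying $\{\hat a,\cdot\}$ to $\hat b$ a total of $j$ times gives $b_j+(\ad J)^j(zF-z^{-1}E)+m_j$, where $m_0=-\frac b2H$ and $m_{j+1}=\{a,m_j\}+[J,m_j]+\frac12b_{j+1}H$. Thus
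\begin{align*}
m_1&=b(E+F),\\
m_2&=b_1(E+F)+abJ+\tfrac12(b_2-\Delta b)H,\\
m_3&=\Delta m_1+2ab_1J.
\end{align*}
Since $\hat a^2-4=\Delta+2aJ$, the relation holds.
\end{proof}

\noindent Define $X_{1,i}=b_i$ for $i=0,1,2$. For $n\ge2$ define
\[
X_{n,0}=\{b_1,X_{n-1,0}\},\qquad X_{n,1}=\{b_2,X_{n-1,0}\},\qquad X_{n,2}=\{b_1,X_{n-1,2}\}.
\]
The Lie monomial $X_{n,i}$ has length $2n-1+i$, and contains the letter $b$ exactly $n$ times. In Sections 3--6, $\deg$ means degree in $z$. Let $\sy f_n$ denote the coefficient of $z^n$ in $M_f$.

\begin{lemma}\label{lem:poly}
The following {\rm(i)--(iii)} hold.
\begin{enumerate}
\item[\rm(i)] For $n\ge1$ we have $\deg M_{X_{n,i}}=n$, and the three matrices $\sy{X_{n,i}}_n$ form a $\kk[a]$-basis for $\slt(\kk[a])$.
\item[\rm(ii)] $P$ is the polynomial algebra on $a$ and the $X_{n,i}$. Moreover $\dim P_{\le N}=d_0+\cdots+d_N$.
\item[\rm(iii)] The entries of $M_{X_{n,i}}$ involve only $z^{\pm1}$, $a$, and the $X_{m,j}$ with $m\le n$.
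\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrices $\sy{b_j}_1=(\ad J)^jF$ for $j=0,1,2$ are
\[
F,\qquad H-aF,\qquad -2E-aH+(a^2-2)F.
\]
By (\ref{eq:flat}) and induction, $\deg M_{X_{n,i}}\le n$, and $\sy{X_{n,i}}_n$ is the corresponding iterated commutator of these matrices. Hence the transition matrix from $F,H,E$ to the $\sy{X_{n,i}}_n$ is triangular over $\kk[a]$, with nonzero constants on the diagonal.

\noindent(ii) The Lie algebra generated by $E,zF$ is $\kk E\oplus z\,\slt(\kk[z])$, and it is presented by the two cubic Serre relations \cite{GK}. Under $a\mapsto E$, $b\mapsto zF$, the Lie monomials $a,X_{n,i}$ go to a basis for it. So in the free Lie algebra on $a,b$, a Lie monomial is a linear combination of $a$, the $X_{n,i}$, and iterated brackets of letters with a left-hand side in (\ref{eq:PDG}). All the terms have the same number of letters of each kind. In $P$ we replace that left-hand side by the right-hand side and apply the Leibniz rule. This yields products of shorter Lie monomials. By induction, each Poisson monomial is a linear combination of products of $a$ and the $X_{n,i}$, with no increase in the number of letters of either kind.

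By (i), the matrices $M_a,M_{X_{n,i}}$ are linearly independent over $P$. Suppose that $a$ and the $X_{n,i}$ satisfy a nonzero polynomial relation, and take one of least degree. Applying $f\mapsto M_f$, we find that its partial derivatives are also relations, so it is constant. This is impossible, because $P$ maps onto $\kk$. Among our generators there are two of each odd length and one of each even length. The dimension formula now follows from (\ref{eq:dn}).

\noindent(iii) By (\ref{eq:flat}), the coefficients of these entries are linear combinations of Poisson monomials that contain $b$ at most $n$ times. Use the proof of (ii).
\end{proof}

\noindent Let $K$ denote the field of fractions of $P$. The bracket and the derivation $f\mapsto M_f$ extend to $K$, and (\ref{eq:flat}), (\ref{eq:swap}) remain true.

\begin{definition}\rm
For $n\ge0$ let $K_n$ denote the subfield of $K$ generated over $\kk$ by $a$ and the $X_{m,i}$ with $m\le n$. The {\it level} $\lambda_a(f)$ of $f\in K$ is the least $n$ such that $f\in K_n$. If this $n$ is positive, we call $\sy f=\sy f_n$ the {\it symbol} of $f$. Put $\lambda_b(f)=\lambda_a(\sigma(f))$.
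\end{definition}

\begin{lemma}\label{lem:level}
Let $f\in K$ and write $M_f=(m_{ij})$.
\begin{enumerate}
\item[\rm(i)] If $f\in K_n$ then $m_{ij}\in K_n[z^{\pm1}]$. If also $n\ge1$, then
\[
\sy f_n=\sum_{i=0}^2\frac{\partial f}{\partial X_{n,i}}\sy{X_{n,i}}.
\]
\item[\rm(ii)] $\lambda_a(f)=\max(0,\deg M_f)$.
\item[\rm(iii)] $\lambda_b(f)=\max(0,\ \deg m_{11},\ \deg m_{12}+1,\ \deg m_{21}-1)$.
\item[\rm(iv)] Let $f\in K_m$ and $g\in K_n$ with $m,n\ge1$. Then $\{f,g\}\in K_{m+n}$ and $\{a,g\}\in K_n$. Moreover
\[
\sy{\{f,g\}}_{m+n}=[\sy f_m,\sy g_n],\qquad \sy{\{a,g\}}_n=\{a,\sy g_n\}+[J,\sy g_n].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i), (ii) follow from Lemma \ref{lem:poly} and the chain rule. Part (iii) follows from (ii) and (\ref{eq:swap}). Part (iv) follows from (ii) and (\ref{eq:flat}).
\end{proof}

\section{The bounded elements}

We now isolate a property of $a,b$ that is preserved by every automorphism.

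\begin{definition}\rm
An element $w\in K$ is {\it bounded} whenever for each $f\in K$, the elements
\[
f,\qquad \{w,f\},\qquad \{w,\{w,f\}\},\qquad\ldots
\]
lie in a subfield of $K$ that is finitely generated over $\kk$. Equivalently, their levels are bounded.
\end{definition}

\noindent By Lemma \ref{lem:level}(iv), the elements of $\kk(a)$ are bounded. Hence so are their images under $\Aut(K)$.

\medskip
\noindent Let $\mathbb L=K((z^{-1/2}))$. For $w\in K$ consider the operator $\nabla=\{w,\cdot\}+M_w$ on the column space $\mathbb L^2$. With respect to any $\mathbb L$-basis it has the form $\{w,\cdot\}+M'$, and we call $M'$ the matrix of $\nabla$ in that basis. The next lemma is in the spirit of the classical criteria for a regular singularity \cite{GL}.

\begin{lemma}\label{lem:regular}
Let $w$ be bounded, with level $r\ge1$. Suppose that in some basis the matrix of $\nabla$ is traceless and has positive degree. Then its leading coefficient is nilpotent.
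\end{lemma}
\begin{proof}
Write $\partial=\{w,\cdot\}$. Let $\mathcal D=\partial+\ad M_w$ act on $\slt(\mathbb L)$, and note that $\mathcal D$ commutes with $z^{1/2}$. Let $\epsilon_n$ denote the maximum of $\deg\mathcal D^n(N)-\deg N$ over nonzero $N\in\slt(\mathbb L)$. Thus $\epsilon_0=0$ and $\epsilon_n\le nr$. We claim that the $\epsilon_n$ are bounded above.

Suppose that $\epsilon_n>\epsilon_j$ for all $j<n$. By (\ref{eq:flat}), for $f\in K$,
\[
M_{\partial^nf}=\mathcal D^n(M_f)-\sum_{j=0}^{n-1}\mathcal D^j\bigl(\{\partial^{n-1-j}f,M_w\}\bigr).
\]
The sum has degree less than $\epsilon_n+r$. By Lemma \ref{lem:poly}(i), each $N\in\slt(\mathbb L)$ of degree $r$ is a $K[[z^{-1/2}]]$-linear combination of the three matrices $M_{X_{r,i}}$. If each $\mathcal D^n(M_{X_{r,i}})$ had degree less than $\epsilon_n+r$, then by the Leibniz rule so would each such $\mathcal D^n(N)$. This contradicts the definition of $\epsilon_n$. Therefore some $\partial^nX_{r,i}$ has level $\epsilon_n+r$. Since $w$ is bounded, the claim follows.

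We have $\mathcal D=[\nabla,\cdot]$, so a change of basis alters the $\epsilon_n$ by a bounded amount. Suppose that in some basis the matrix of $\nabla$ is traceless of degree $\rho>0$, with leading coefficient $N$ that is not nilpotent. Then $(\ad N)^n\ne0$ for all $n$. So in that basis, $\mathcal D^n$ raises the degree of some constant matrix by $n\rho$. This contradicts the claim.
\end{proof}

\noindent Each nonzero nilpotent matrix in $\slt(K)$ is a multiple of $F$ or of
\[
N(c)=E-cH-c^2F\qquad\qquad(c\in K).
\]
The kernel of $F$ is spanned by $(0,1)^t$, and the kernel of $N(c)$ is spanned by $(1,c)^t$.

\begin{lemma}\label{lem:conic}
There is no $c\in K$ of positive level whose symbol is a multiple of $N(c)$.
\end{lemma}
\begin{proof}
Suppose that $c$ has level $m\ge1$ and $\sy c=\kappa N(c)$. By Lemma \ref{lem:poly}(i), there are $\kk[a]$-linear combinations $Y_0,Y_1,Y_2$ of the $X_{m,i}$ that have symbols $E,-H,-F$. They generate $K_m$ freely over $K_{m-1}$. By Lemma \ref{lem:level}(i),
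\[
\partial c/\partial Y_i=\kappa c^i\qquad\qquad(i=0,1,2).
\]
Put $g=Y_0+cY_1+c^2Y_2$. Then $\partial g/\partial Y_i=c^i\bigl(1+\kappa(Y_1+2cY_2)\bigr)$. The gradients of $c,g$ are proportional, so the field $K'=K_{m-1}(c,g)$ has transcendence degree $1$ over $K_{m-1}$. We have $K_m=K'(Y_1,Y_2)$, so $Y_1,Y_2$ are algebraically independent over $K'$.

Choose a valuation $\nu$ of $K'$ with value group $\mathbb Z$, that is trivial on $K_{m-1}$ and has $\nu(c)<0$. Extend $\nu$ to $K_m$ by giving each polynomial in $Y_1,Y_2$ the least value of its coefficients. The extension has value group $\mathbb Z$, and is trivial on $K''=K_{m-1}(Y_1,Y_2)$. Moreover
\[
\nu(Y_0)=\nu(g-cY_1-c^2Y_2)\le2\nu(c)\le-2.
\]
Since $K_m=K''(Y_0)$ and $\nu(Y_0)<0$, the value group is generated by $\nu(Y_0)$. This is a contradiction.
\end{proof}

\noindent We come to the main step.

\begin{proposition}\label{prop:key}
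Let $w\in K\setminus\kk$ be bounded, and put $r=\lambda_a(w)$.
\begin{enumerate}
\item[\rm(i)] If $r\ge1$, then $\sy w$ is nilpotent, and its kernel is spanned by a vector in $\kk(a)^2$.
\item[\rm(ii)] If $r\ge1$ and $\sy w$ is a multiple of $F$, then $\lambda_b(w)=r-1$. In all other cases $\lambda_b(w)=r+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $M_w=(m_{ij})$. If $r=0$ then $M_w$ is a nonzero $\kk(a)$-multiple of $J$, so $\lambda_b(w)=1$ by Lemma \ref{lem:level}(iii). Now let $r\ge1$. The matrix $\sy w$ is nilpotent by Lemma \ref{lem:regular}.

First assume that $\sy w$ is a multiple of $N(c)$. Then $\deg m_{12}=r$, so $\lambda_b(w)=r+1$. The series $C=-m_{11}/m_{12}$ lies in $K_r[[z^{-1}]]$ and has constant term $c$. In the basis $(1,C)^t,(0,1)^t$ the matrix of $\nabla$ is
\[
\begin{pmatrix}0&m_{12}\\\gamma&0\end{pmatrix},\qquad\qquad
\gamma=\{w,C\}+m_{21}+\frac{m_{11}^2}{m_{12}}.
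\]
If $\gamma\neq0$, we can multiply one basis vector by a power of $z^{1/2}$ so that both nonzero entries get degree $(r+\deg\gamma)/2$. The leading coefficient is then invertible. By Lemma \ref{lem:regular} we conclude that $\deg\gamma\le-r$. In particular the constant term of $\gamma$ is zero. By Lemma \ref{lem:level}(i), this implies
\[
\{w,c\}\in K_r.
\]
Suppose that $c$ has level $m\ge1$. By Lemma \ref{lem:level}(iv),
\[
[\sy w,\sy c]=\sy{\{w,c\}}_{r+m}=0.
\]
The centralizer of $N(c)$ in $\slt(K)$ is spanned by $N(c)$, so $\sy c$ is a multiple of $N(c)$. This contradicts Lemma \ref{lem:conic}. Hence $c\in\kk(a)$.

Next assume that $\sy w$ is a multiple of $F$. Then (i) is clear. We have $\deg m_{21}=r$ and $\deg m_{11}\le r-1$, so $C=m_{11}/m_{21}$ has degree at most $-1$. In the basis $(C,1)^t,(1,0)^t$ the matrix of $\nabla$ is
\[
\begin{pmatrix}0&m_{21}\\\gamma&0\end{pmatrix},\qquad\qquad
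\gamma=\{w,C\}+m_{12}+\frac{m_{11}^2}{m_{21}}.
\]
As before $\deg\gamma\le-r$. Therefore $\deg m_{12}\le r-2$, and Lemma \ref{lem:level}(iii) gives $\lambda_b(w)=r-1$.
\end{proof}

\section{Some automorphisms of $K$}

In this section we construct automorphisms that move the kernel from Proposition \ref{prop:key}(i). Let $\kk(t)$ denote the quadratic extension of $\kk(a)$ in which $a=t+t^{-1}$. The bracket extends uniquely to $\widetilde P=P\otimes_{\kk[a]}\kk(t)$. The operator
\[
\delta=(t-t^{-1})^{-1}\{a,\cdot\}=t^{-1}\{t,\cdot\}
\]
is a derivation of both the product and the bracket of $\widetilde P$. By (\ref{eq:PDG}) we have $\delta^3b=\delta b$. So the sum of the eigenspaces $\widetilde P_j$ of $\delta$ for the eigenvalues $j\in\mathbb Z$ is a Poisson subalgebra that contains $b$ and $\kk(t)$. Therefore $\widetilde P=\bigoplus_{j}\widetilde P_j$.

\begin{lemma}\label{lem:twist}
Let $u\in\kk(t)$ satisfy $u(t)u(t^{-1})=1$. The map that acts on $\widetilde P_j$ as multiplication by $u^j$ induces an automorphism $\tau_u$ of $K$. It fixes $a$, and
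\begin{equation}\label{eq:tau}
\tau_u(b)=b+\frac{u-u^{-1}}{2(t-t^{-1})}\,b_1+\frac{u+u^{-1}-2}{2\Delta}\,b_2 .
\end{equation}
\end{lemma}
\begin{proof}
The map is an algebra automorphism of $\widetilde P$. For $f\in\widetilde P_i$ and $g\in\widetilde P_j$ we have $\{u,g\}=jtu'g$ and $\{f,u\}=-itu'f$. So the terms of $\{u^if,u^jg\}$ that involve $u'$ cancel, leaving $u^{i+j}\{f,g\}$. The Galois involution $t\mapsto t^{-1}$ exchanges $\widetilde P_j,\widetilde P_{-j}$, so it commutes with our map. Hence the map preserves $P\otimes_{\kk[a]}\kk(a)$, and it extends to $K$. To check (\ref{eq:tau}), compare the components in $\widetilde P_0,\widetilde P_{\pm1}$.
\end{proof}

\begin{definition}\rm
Let $G_a$ denote the group of all the $\tau_u$, and let $L_a=\tau_{t^2}$. Put $G_b=\sigma G_a\sigma$ and $L_b=\sigma L_a\sigma$.
\end{definition}

\noindent The sign change of $b$ commutes with $\tau_u$, and the sign change of $a$ conjugates $\tau_{u(t)}$ to $\tau_{u(-t)}$. So $D$ normalizes the group generated by $G_a,G_b$. By (\ref{eq:tau}),
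\begin{equation}\label{eq:La}
L_a^{\pm1}(b)=b+\tfrac12(b_2\pm ab_1).
\end{equation}
Thus $L_a,L_b$ restrict to automorphisms of $P$, and we get a homomorphism $\Gamma\to\Aut(P)$.

\begin{lemma}\label{lem:pell}
If $\tau_u(b)\in P$, then $\tau_u$ is a power of $L_a$.
\end{lemma}
\begin{proof}
By (\ref{eq:tau}) and Lemma \ref{lem:poly}(ii), we have $u+u^{-1}\in2+\Delta\,\kk[a]$. So $u,u^{-1}$ are integral over $\kk[t^{\pm1}]$, which forces $u=\alpha t^n$ with $\alpha\in\kk$. Also $u+u^{-1}=2$ at $t=\pm1$. Therefore $\alpha=1$ and $n$ is even.
\end{proof}

\begin{lemma}\label{lem:trans}
Each $\tau\in G_a$ preserves $\lambda_a$. If $w$ is bounded and has positive level, then there is a unique $\tau\in G_a$ such that $\sy{\tau(w)}$ is a multiple of $F$.
\end{lemma}
\begin{proof}
We have $J^2=\Delta/4$, so $\kk(a)[J]$ is a field. We identify it with $\kk(t)$ via $J\mapsto(t-t^{-1})/2$. By Hilbert's Theorem 90, the map $g\mapsto u=g(t)/g(t^{-1})$ identifies $\kk(a)[J]^\times/\kk(a)^\times$ with $G_a$. Since $\kk(a)^2$ has dimension one over $\kk(a)[J]$, this group acts simply transitively on the lines in $\kk(a)^2$.

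Let $g$ correspond to $\tau=\tau_u$. Conjugation by $g$ acts as $u^j$ on the eigenspace of $\ad J$ for the eigenvalue $j(t-t^{-1})$, where $j=0,\pm1$. The map $f\mapsto\sy f_1$ is a $\kk(a)$-linear isomorphism from the span of $b_0,b_1,b_2$ to $\slt(\kk(a))$, and it takes $\{a,\cdot\}$ to $\ad J$. Hence $\sy{\tau(b_i)}_1=g\sy{b_i}g^{-1}$. By Lemma \ref{lem:level}(iv) we get $\tau(X_{n,i})\in K_n$ and $\sy{\tau(X_{n,i})}_n=g\sy{X_{n,i}}g^{-1}$. So by the chain rule,
\[
\tau(f)\in K_n,\qquad \sy{\tau(f)}_n=g\,\tau(\sy f_n)\,g^{-1}\qquad\qquad(f\in K_n,\ n\ge1).
\]
Thus $\tau$ preserves $\lambda_a$. By Proposition \ref{prop:key}(i), the kernel of $\sy w$ is spanned by some $v\in\kk(a)^2$. Since $\tau$ fixes $v$, the kernel of $\sy{\tau(w)}$ is spanned by $gv$. The result follows.
\end{proof}

\noindent For a bounded $w\in K\setminus\kk$, call $\min(\lambda_a(w),\lambda_b(w))$ the {\it height} of $w$. By Proposition \ref{prop:key}(ii), the two numbers $\lambda_a(w),\lambda_b(w)$ differ by $1$. We say that $w$ has {\it type $a$} if $\lambda_a(w)$ is the smaller one, and {\it type $b$} otherwise.

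\begin{lemma}\label{lem:pingpong}
Let $w\in K\setminus\kk$ be bounded.
\begin{enumerate}
\item[\rm(i)] If $w$ has type $b$ and height $n$, and $1\ne\tau\in G_a$, then $\tau(w)$ has type $a$ and height $n+1$.
\item[\rm(ii)] If $w$ has type $a$ and height $n\ge1$, then $\tau(w)$ has height $n-1$ for some $\tau\in G_a$.
\end{enumerate}
The same holds with $a,b$ exchanged.
\end{lemma}
\begin{proof}
Combine Proposition \ref{prop:key}(ii) and Lemma \ref{lem:trans}. For the last assertion apply $\sigma$.
\end{proof}

\section{The automorphism groups of $K$ and $P$}

Let $G$ denote the group generated by $G_a,G_b$. Our first theorem resembles the theorem of Rentschler \cite{Ren} on the locally nilpotent derivations of the plane.

\begin{theorem}\label{thm:bounded}
An element of $K$ is bounded if and only if some element of $G$ sends it into $\kk(a)\cup\kk(b)$.
\end{theorem}
\begin{proof}
We saw in Section 4 that the condition is sufficient. It is necessary by Lemma \ref{lem:pingpong}(ii) and induction on the height.
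\end{proof}

\noindent Consider a product $\tau_1\cdots\tau_r$, where $1\neq\tau_j\in G_{g_j}$ and $g_0,g_1,\ldots,g_{r+1}$ is an alternating sequence of the letters $a,b$. We call such a product {\it reduced}. Put $w_0=g_0$, and $w_j=\tau_1\cdots\tau_{j-1}(g_j)$ for $1\le j\le r+1$. By Lemma \ref{lem:pingpong}(i), for $1\le j\le r+1$,
\begin{equation}\label{eq:heights}
w_j\ \text{ has type $g_1$ and height $j-1$.}
\end{equation}

\begin{theorem}\label{thm:K}
We have $\Aut(K)=(G_a*G_b)\rtimes D$.
\end{theorem}
\begin{proof}
By (\ref{eq:heights}), a reduced product with $r\ge1$ sends $g_{r+1}$ to an element of height $r$, so it is not in $D$. Hence $GD=(G_a*G_b)\rtimes D$.

Let $\varphi\in\Aut(K)$. We may multiply $\varphi$ on the left by elements of $GD$. By Theorem \ref{thm:bounded}, we may therefore assume that $\varphi(a)=p(a)$ for a nonconstant rational function $p$. The element $\varphi(b)$ is bounded. Its level $r$ is positive, because $\{a,b\}\ne0$. By Lemma \ref{lem:trans} we may assume that $\sy{\varphi(b)}=\kappa F$ with $0\ne\kappa\in K$.

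We show that $r=1$. By Lemma \ref{lem:level}(iv), for $j=0,1,2$ we have $\varphi(b_j)\in K_r$ and
\[
\sy{\varphi(b_j)}_r\in p'(a)^j\kappa\,(\ad J)^jF+\sum_{i<j}K\,(\ad J)^iF.
\]
These three matrices form a basis for $\slt(K)$. Let $n\ge1$. By Lemma \ref{lem:level}(iv) again, $\varphi(K_n)\subseteq K_{nr}$. Also, as $f$ runs over the iterated brackets of $n$ elements from $b_0,b_1,b_2$, the matrices $\sy{\varphi(f)}_{nr}$ span $\slt(K)$. For every $f\in K_n$ the chain rule gives
\[
\sy{\varphi(f)}_{nr}=\sum_{i=0}^2\varphi\Bigl(\frac{\partial f}{\partial X_{n,i}}\Bigr)\sy{\varphi(X_{n,i})}_{nr}.
\]
So the three matrices $\sy{\varphi(X_{n,i})}_{nr}$ span $\slt(K)$, and are linearly independent. It follows that $\lambda_a(\varphi(f))=r\lambda_a(f)$ for all $f\in K$. Since $\varphi$ is surjective, $r=1$.

By Proposition \ref{prop:key}(ii) we now have $\varphi(b)=s(b)$ for a nonconstant rational function $s$. Applying $\varphi$ to the first relation in (\ref{eq:PDG}) gives
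\[
(p')^2\bigl(s'''b_1^3+3s''b_1b_2+\Delta s'b_1\bigr)=(p^2-4)s'b_1.
\]
The elements $a,b,b_1,b_2$ are algebraically independent. Hence $s''=0$ and $(p')^2\Delta=p^2-4$. The second relation in (\ref{eq:PDG}) gives the same conclusions with $p,s$ exchanged. So $p=\pm a$ and $s=\pm b$, and $\varphi\in D$.
\end{proof}

\begin{theorem}\label{thm:P}
The homomorphism $\Gamma\to\Aut(P)$ is an isomorphism.
\end{theorem}
\begin{proof}
It is injective by Theorem \ref{thm:K}. For surjectivity, it suffices to consider $\varphi\in\Aut(P)$ that is a reduced product $\tau_1\cdots\tau_r$ with $r\ge1$. We show that $\tau_r$ is a power of $L_{g_r}$; the theorem then follows by induction on $r$. By symmetry we may assume that $g_1=a$.

By (\ref{eq:tau}) we can write $\tau_r^{-1}(g_{r+1})=f/s(g_r)$, where $f\in P$, $s$ is a polynomial over $\kk$, and the fraction is in lowest terms in the factorial ring $P$. Apply $\varphi$. Since $g_{r+1}=g_{r-1}$ and $\tau_j$ fixes $g_j$, we obtain
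\[
w_{r-1}=\varphi(f)/s(w_r).
\]
This fraction is again in lowest terms. If $r=1$ then $w_0\in P$, so $s$ is constant. If $r\ge2$ then $w_{r-1}\in K_{r-2}$ by (\ref{eq:heights}), so its denominator $s(w_r)$ is in $K_{r-2}$. But $w_r$ has level $r-1$, so it is transcendental over $K_{r-2}$. Again $s$ is constant. Thus $\tau_r^{-1}(g_{r+1})\in P$, and Lemma \ref{lem:pell} applies.
\end{proof}

\section{Integral forms and the alternating words}

We return to the quantum algebras. Let $v$ be an indeterminate. Let $\bA$ denote the ring obtained from $\mathbb Z[v^{\pm1}]$ by inverting $v-v^{-1}$ and all the $v^n+v^{-n}$ $(n\ge1)$. Write $[n]=(v^n-v^{-n})/(v-v^{-1})$. Consider $U_v^+$ and $\cO_v$ over the field $\mathbb Q(v)$.

\begin{definition}\rm
Let $U_\bA$ denote the $\bA$-subalgebra of $U_v^+$ generated by $x,y$. Let $\cO_\bA$ denote the $\bA$-subalgebra of $\cO_v$ generated by $A,B$. For a commutative $\bA$-algebra $R$, put $U_R=U_\bA\otimes_\bA R$ and $\cO_R=\cO_\bA\otimes_\bA R$. Let $U^{\rm div}$ denote the $\bA$-subalgebra of $U_v^+$ generated by the divided powers $x^{(n)}=x^n/[n]!$ and $y^{(n)}=y^n/[n]!$.
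\end{definition}

\noindent We recall some standard facts \cite[Chapters 1, 33]{Lus}. There is a linear map $\partial_x$ on $U_v^+$ such that $\partial_x(1)=0$ and
\begin{equation}\label{eq:partial}
\partial_x(xu)=u+v^2x\,\partial_x(u),\qquad\qquad\partial_x(yu)=v^{-2}y\,\partial_x(u).
\end{equation}
Define $\partial_y$ similarly. There is a nondegenerate symmetric bilinear form on $U_v^+$ with $(1,1)=1$, for which $\partial_x,\partial_y$ are adjoint to left multiplication by $x,y$. The $q$-shuffle embedding sends $u\mapsto\sum_w(u,w)w$, where the sum is over the words in $x,y$.

\medskip
\noindent Let $Q_m$ denote the $\bA$-algebra with generators $\xi_1,\ldots,\xi_m$ and relations
\[
\xi_j\xi_i=v^{2(-1)^{i+j}}\xi_i\xi_j\qquad\qquad(i<j).
\]
Write $x_i=x$ for odd $i$ and $x_i=y$ for even $i$. The Feigin homomorphism $\Phi_m:U_\bA\to Q_m$ sends $x$ to the sum of the $\xi_i$ with $i$ odd, and $y$ to the sum of the $\xi_i$ with $i$ even \cite{Ber}. It is given by
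\begin{equation}\label{eq:Feigin}
\Phi_m(u)=\sum_{n_1,\ldots,n_m\ge0}v^{-\sum_i\binom{n_i}2}\,\bigl(u,\;x_1^{(n_1)}\cdots x_m^{(n_m)}\bigr)\,\xi_1^{n_1}\cdots\xi_m^{n_m}.
\end{equation}

\noindent A word in $x,y$ is {\it alternating} whenever adjacent letters are distinct. We use the following result of Terwilliger.

\begin{lemma}\label{lem:alt}
{\rm(See \cite[Lemma 8.2, Theorem 8.3]{T19}.)} Each alternating word $w$ is the $q$-shuffle image of an element $\hat w\in U_v^+$. This element is obtained from $x,y$ using sums, products, the scalars $-1$, $v^{\pm1}$, $(v^n+v^{-n})^{-1}$, and the operation $(u,u')\mapsto[u,u']/(v-v^{-1})$. In particular $\hat w\in U_\bA$.
\end{lemma}

\noindent By (\ref{eq:Feigin}),
\begin{equation}\label{eq:altimage}
\Phi_m(\hat w)=\sum\xi_{i_1}\cdots\xi_{i_n},
\end{equation}
where the sum is over the sequences $1\le i_1<\cdots<i_n\le m$ such that $x_{i_1}\cdots x_{i_n}=w$ as words.

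\begin{lemma}\label{lem:lower}
Give $\mathbb Z[\eta_1,\ldots,\eta_m]$ the Poisson bracket such that $\{\eta_j,\eta_i\}=(-1)^{i+j}\eta_i\eta_j$ for $i<j$. For each $n$ there are $d_n$ Poisson monomials of length $n$ that become linearly independent, for all large $m$, under the substitution
\[
a\mapsto\eta_1+\eta_3+\cdots,\qquad\qquad b\mapsto\eta_2+\eta_4+\cdots.
\]
\end{lemma}
\begin{proof}
Work over $\mathbb Q$. The given bracket is the limit at $v=1$ of $[\cdot,\cdot]/(v^2-1)$. So by Lemma \ref{lem:alt}, the Poisson subalgebra generated by the two displayed sums contains the polynomials (\ref{eq:altimage}), with $\xi_i$ replaced by $\eta_i$. These polynomials are the coefficients of the entries of
\[
(1+z\eta_1E)(1+z\eta_2F)(1+z\eta_3E)\cdots\qquad\qquad(m\text{ factors}).
\]
Consider the matrices over $\mathbb Q[z]/(z^{n+1})$ that are congruent to $1$ modulo $z$, have determinant $1$, have even diagonal entries, and have odd off-diagonal entries. They form a unipotent group. Its Lie algebra is generated by $zE,zF$, so for large $m$ the above products are dense in it. The coefficients of positive degree in the entries $(1,1)$, $(1,2)$, $(2,1)$ are free coordinates on this group. So our Poisson subalgebra contains algebraically independent homogeneous elements, two in each odd degree and one in each positive even degree up to $n$. By (\ref{eq:dn}), its component of degree $n$ has dimension at least $d_n$.
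\end{proof}

\begin{lemma}\label{lem:dual}
The homogeneous components of $U_\bA$ and $U^{\rm div}$ are free over $\bA$, and the bilinear form is a perfect pairing between them.
\end{lemma}
\begin{proof}
By (\ref{eq:Feigin}), $U_\bA$ is contained in the lattice dual to $U^{\rm div}$. We prove the reverse inclusion. We may use Lusztig's normalization of the form, since it differs from ours by powers of the unit $1-v^{-2}$. Let $e_n,f_n,\psi_n$ denote the Damiani root vectors $E_{n\delta+\alpha_1},E_{n\delta+\alpha_0},-E_{n\delta}$, in the notation of \cite[Section 2]{T19}. Their recursive definition involves only the denominator $v+v^{-1}$, so they lie in $U_\bA$. The $\psi_n$ commute. Define $h_n$ and $S_n$ by
\[
\Psi(z)=1+(v-v^{-1})\sum_{n\ge1}\psi_nz^n=\exp\Bigl((v-v^{-1})\sum_{n\ge1}h_nz^n\Bigr),
\]
\[
\sum_{n\ge0}S_nz^n=\exp\Bigl(\sum_{n\ge1}\frac{h_n}{[n]}z^n\Bigr).
\]
The following is known; see \cite{BCP,Dam98}. The products
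\[
e_0^{(r_0)}e_1^{(r_1)}\cdots\ \pi\ \cdots f_1^{(s_1)}f_0^{(s_0)},
\]
with $\pi$ a monomial in the $S_n$, form an $\bA$-basis for $U^{\rm div}$. For products of this shape with $\pi\in\mathbb Q(v)[h_1,h_2,\ldots]$, the form is computed factor by factor. On the powers of $e_n$ or $f_n$ it agrees with the form on the powers of $x$. On $\mathbb Q(v)[h_1,h_2,\ldots]$ it is the Hopf pairing for which the $h_n$ are primitive and
\[
(h_n,h_n)=\frac{[2n]}{n(v-v^{-1})}.
\]

Put $p_n=nh_n/[n]$ and $p'_n=n(v-v^{-1})h_n/(v^n+v^{-n})$, so that $(p_n,p_n')=n$. Define $S'_n$ by $S'(z)=\sum S_n'z^n=\exp(\sum p'_nz^n/n)$. The pairing between $\mathbb Z[S_1,S_2,\ldots]$ and $\mathbb Z[S'_1,S'_2,\ldots]$ is the Hall pairing of symmetric functions, which is perfect. Also $(x^{(r)},x^r)$ is a unit in $\bA$. So the dual lattice has a basis consisting of products of the $e_n,S'_n,f_n$. Finally $S'(vz)S'(v^{-1}z)=\Psi(z)$. Since $v^n+v^{-n}$ is a unit, induction gives $S'_n\in U_\bA$.
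\end{proof}

\begin{lemma}\label{lem:gr}
The $\bA$-module $\cO_\bA$ is free. For each commutative $\bA$-algebra $R$, the graded algebra associated with $\cO_R$ is $U_R$. If $\FF$ is an $\bA$-algebra via $v\mapsto q$, then $\cO_\FF=\Oq$.
\end{lemma}
\begin{proof}
We use a known action of $\cO_v$ on $U_v^+$; compare \cite{KY,T17}. Let
\[
A\cdot u=xu+(1-v^2)\partial_x(u),\qquad\qquad B\cdot u=yu+(1-v^2)\partial_y(u).
\]
These operators satisfy (\ref{eq:DG1}), (\ref{eq:DG2}). To see this, move the operators $\partial_x,\partial_y$ to the right using (\ref{eq:partial}), and note that they satisfy the $q$-Serre relations by adjointness. The map $X\mapsto X\cdot1$ sends a word in $A,B$ to the same word in $x,y$, plus an $\bA$-linear combination of shorter words. The graded algebra associated with $\cO_v$ is a quotient of $U_v^+$, so this map is bijective by a dimension count. It restricts to an isomorphism $\cO_\bA\to U_\bA$ of filtered $\bA$-modules. This gives the first two assertions, in view of Lemma \ref{lem:dual}. Finally, the natural surjection $\Oq\to\cO_\FF$ is injective, because the elements of $\Oq$ of degree at most $N$ span a space of dimension at most $d_0+\cdots+d_N$.
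\end{proof}

\section{The center at a root of unity}

Throughout this section, $R$ is a local subring of $\FF$ that is an $\bA$-algebra via $v\mapsto q$. Let $k$ denote its residue field. We assume that $q$ has odd prime order $\ell$ in $k^\times$. Note that $\ell\ne0$ in $k$. Put $\hbar=q^{2\ell}-1$; this is a nonzero element of the maximal ideal of $R$. From now on, degree refers to the filtration of $\cO_k$ or the grading of $U_k$.

\begin{lemma}\label{lem:upper}
The algebras $U_k,\cO_k$ are domains. The central elements of $\cO_k$ of degree at most $N\ell$ span a space of dimension at most $d_0+\cdots+d_N$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gr}, it suffices to prove both assertions for $U_k$. By Lemma \ref{lem:dual} and (\ref{eq:Feigin}), a nonzero $u\in U_k$ has $\Phi_m(u)\ne0$ for all large $m$. Since $Q_m\otimes k$ is a domain, so is $U_k$.

We claim that $\Phi_m(x),\Phi_m(y)$ generate the division ring of fractions of $Q_m\otimes k$. By Lemma \ref{lem:alt} and (\ref{eq:altimage}), the subalgebra that they generate contains $\xi_1\cdots\xi_m$ and $\xi_1\cdots\xi_{m-1}$. So the division ring that they generate contains $\xi_m$, and therefore $\Phi_{m-1}(x),\Phi_{m-1}(y)$. The claim follows by induction.

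Let $u\in U_k$ be central. By the claim, $\Phi_m(u)$ is central in $Q_m\otimes k$. Hence so is each monomial $\xi_1^{n_1}\cdots\xi_m^{n_m}$ that occurs in it. This monomial commutes with $\xi_i\xi_{i+1}$, so $n_i\equiv n_{i+1}\pmod\ell$. By (\ref{eq:Feigin}) the same monomial occurs in $\Phi_{m+1}(u)$, with $n_{m+1}=0$. So $\ell$ divides every $n_i$.

Thus $u$ is orthogonal to each product of divided powers in which some exponent is not divisible by $\ell$. So $u$ is determined by its pairing with the subalgebra of $U^{\rm div}\otimes k$ generated by the $x^{(n\ell)},y^{(n\ell)}$. By \cite[Theorem 35.1.8]{Lus}, this subalgebra is a homomorphic image of Lusztig's divided power algebra at $v=1$, via $x^{(n)}\mapsto x^{(n\ell)}$ and $y^{(n)}\mapsto y^{(n\ell)}$. Therefore it has dimension at most $d_n$ in degree $n\ell$, and it is zero in the other degrees.
\end{proof}

\noindent We recall the Poisson bracket on the center. Let $\mathcal S$ be an $R$-algebra that is free as an $R$-module. The elements $u\in\mathcal S$ such that $[u,\mathcal S]\subseteq\hbar\mathcal S$ form a subalgebra. By the Jacobi identity, this subalgebra is closed under
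\begin{equation}\label{eq:bracket}
\{u,u'\}=\frac{[u,u']}{\ell\hbar}.
\end{equation}
Let $Z(\mathcal S)$ denote its image in $\mathcal S\otimes_Rk$. For such an element $u$, the map $\{u,\cdot\}$ is defined and $R$-linear on all of $\mathcal S$, so it descends to $\mathcal S\otimes_Rk$. By antisymmetry, (\ref{eq:bracket}) induces a Poisson bracket on $Z(\mathcal S)$. Thus $Z(\mathcal S)$ is a central subalgebra of $\mathcal S\otimes_Rk$, and the automorphisms of $\mathcal S$ act on it by Poisson automorphisms.

\medskip
\noindent Let $T_\ell$ denote the Chebyshev polynomial such that $T_\ell(t+t^{-1})=t^\ell+t^{-\ell}$. These polynomials give central elements in several related algebras, such as skein algebras \cite{BW}.

\begin{lemma}\label{lem:cheb}
The images $\mathbf a,\mathbf b$ of $T_\ell(A),T_\ell(B)$ in $\cO_k$ lie in $Z(\cO_R)$. They satisfy the relations {\rm(\ref{eq:PDG})}. Moreover
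\[
L_A(\mathbf b)=\mathbf b+\tfrac12\bigl(\{\mathbf a,\{\mathbf a,\mathbf b\}\}+\mathbf a\{\mathbf a,\mathbf b\}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathsf L,\mathsf R$ denote left and right multiplication by $A$. Relation (\ref{eq:DG1}) says that $\Pi(\mathsf L,\mathsf R)B=0$, where the polynomial $\Pi$ is defined by
\[
\Pi(t+t^{-1},\mathsf R)=\prod_{j=-1}^1\bigl(\mathsf R-q^{-2j}t-q^{2j}t^{-1}\bigr).
\]
Treating $q$ as an indeterminate for the moment, divide $T_\ell(\mathsf L)-T_\ell(\mathsf R)$ by $\Pi$, which is monic in $\mathsf R$. The remainder has coefficients in $\mathbb Z[q^{\pm2}]$, and it vanishes when $q^2$ is a primitive $\ell$th root of unity. Since $q^2-1$ is a unit in $R$, the remainder is $\hbar\theta$ with $\theta\in R[\mathsf L,\mathsf R]$. Thus $[T_\ell(A),B]=\hbar\,\theta(\mathsf L,\mathsf R)B$. This shows that $\mathbf a\in Z(\cO_R)$, and by symmetry $\mathbf b\in Z(\cO_R)$. For $j=0,\pm1$,
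\begin{equation}\label{eq:theta}
\theta(t+t^{-1},q^{-2j}t+q^{2j}t^{-1})=\frac{(1-q^{-2j\ell})t^\ell+(1-q^{2j\ell})t^{-\ell}}{\hbar}.
\end{equation}
Over $k$ the right-hand side becomes $j(t^\ell-t^{-\ell})$.

Embed the domain $\cO_k$ in $\widetilde\cO=\cO_k\otimes_{k[\mathbf a]}k(s)$, where $\mathbf a=s+s^{-1}$. The subalgebra $k(s)[A]$ has dimension $\ell$ over $k(s)$. It is the field $k(t)$, with $A=t+t^{-1}$ and $s=t^\ell$. Since $t^\ell$ is central, $\widetilde\cO$ has a $\mathbb Z/\ell\mathbb Z$-grading in which $X$ has grade $j$ whenever $Xt=q^{-2j}tX$. On the component of grade $j$, the operator $\mathsf R$ is left multiplication by $q^{-2j}t+q^{2j}t^{-1}$. So the relation $\Pi(\mathsf L,\mathsf R)B=0$ gives $B=B_{-1}+B_0+B_1$, with $B_j$ of grade $j$.

The derivation $\{\mathbf a,\cdot\}$ of $\cO_k$ and the automorphism $L_A$ extend $k(s)$-linearly to $\widetilde\cO$. The first kills $t$ and the second fixes $t$, so both preserve the grading. By (\ref{eq:theta}) and (\ref{eq:LA}), the element $X=B_j$ satisfies
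\begin{equation}\label{eq:weights}
Xt=q^{-2j}tX,\qquad\{\mathbf a,X\}=\frac j\ell\,(s-s^{-1})X,\qquad L_A(X)=q^{-2j^2}t^{2j}X.
\end{equation}
If $X,X'$ satisfy (\ref{eq:weights}) for the integers $j,j'$, then $XX'$ satisfies it for $j+j'$. Expanding $T_\ell(B)$, we get $\mathbf b=\sum_{j=-\ell}^\ell\beta_j$, where $\beta_j$ satisfies (\ref{eq:weights}) for $j$. Since $\mathbf b$ is central it has grade $0$, so $\mathbf b=\beta_{-\ell}+\beta_0+\beta_\ell$. On these three summands $\{\mathbf a,\cdot\}$ has eigenvalues $-(s-s^{-1}),0,s-s^{-1}$, and $L_A$ has eigenvalues $s^{-2},1,s^2$. This gives the first relation in (\ref{eq:PDG}) and the formula for $L_A(\mathbf b)$. The second relation follows by symmetry.
\end{proof}

\noindent Fix the Poisson monomials from Lemma \ref{lem:lower}, and let $\mathcal B_N$ denote the set of those that have length at most $N$. Its cardinality is $d_0+\cdots+d_N$.

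\begin{proposition}\label{prop:center}
For each $N$ there is an integer $c_N$, independent of $R$ and $\ell$, with the following property. If ${\rm char}\,k>c_N$, then the monomials in $\mathcal B_N$, evaluated at $\mathbf a,\mathbf b$, form a basis for the space of central elements of $\cO_k$ of degree at most $N\ell$.
\end{proposition}
\begin{proof}
Take a Poisson monomial of length $n$, and evaluate it at $T_\ell(A),T_\ell(B)\in\cO_R$ using (\ref{eq:bracket}). The result has degree at most $n\ell$. Its component of degree $n\ell$ is the same monomial evaluated at $x^\ell,y^\ell\in U_R$. Now apply $\Phi_m$ and pass to $k$. The elements $\eta_i=\xi_i^\ell$ lie in $Z(Q_m\otimes R)$. They have the bracket from Lemma \ref{lem:lower}, because $(q^{\pm2\ell^2}-1)/(\ell\hbar)$ becomes $\pm1$ in $k$. By the $q$-binomial theorem, the images of $x^\ell,y^\ell$ are $\eta_1+\eta_3+\cdots$ and $\eta_2+\eta_4+\cdots$. So we obtain the reductions of the integer polynomials from Lemma \ref{lem:lower}. For a fixed large $m$, those of length at most $N$ remain linearly independent in all large characteristics. The result follows by Lemma \ref{lem:upper}.
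\end{proof}

\section{The automorphism group of $\Oq$}

In order to apply Section 8, we need enough primes at which $q$ has odd prime order.

\begin{lemma}\label{lem:primes}
Let $R_0$ be a finitely generated subring of $\FF$ that contains $q^{\pm1}$, and let $0\ne r\in R_0$. Then $R_0$ has a maximal ideal that does not contain $r$, modulo which $q$ has odd prime order.
\end{lemma}
\begin{proof}
There is a homomorphism from $R_0[r^{-1}]$ to a number field, such that the image $q_0$ of $q$ is not a root of unity. Indeed, if $q$ is algebraic then any homomorphism will do. If $q$ is transcendental, then by Chevalley's theorem all but finitely many algebraic numbers occur as $q_0$. Choose a finite set $S$ of primes such that the image consists of $S$-integers and $q_0-1$ is an $S$-unit. The equation $\alpha+\beta=1$ has finitely many solutions in $S$-units \cite[Chapter 8]{Lang}. So for some odd prime $\ell$, the element $1-q_0^\ell$ lies in a prime ideal outside $S$. The preimage of that ideal in $R_0$ has the required properties.
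\end{proof}

\begin{theorem}\label{thm:main}
Let $\FF$ be a field of characteristic zero, and let $q\in\FF$ be nonzero and not a root of unity. Then $\Gamma\to\Aut(\Oq)$ is an isomorphism. That is,
\[
\Aut(\Oq)=\bigl(\langle L_A\rangle*\langle L_B\rangle\bigr)\rtimes D,
\]
where $L_A,L_B$ have infinite order.
\end{theorem}
\begin{proof}
Let $\varphi\in\Aut(\Oq)$. Write $\varphi^{\pm1}(A),\varphi^{\pm1}(B)$ as linear combinations of words in $A,B$. Let $R_0$ denote the subring of $\FF$ generated by their coefficients along with $\frac12$, $q^{\pm1}$, $(q^2-q^{-2})^{-1}$. List the nonzero elements of $R_0$ as $r_1,r_2,\ldots$. By Lemma \ref{lem:primes} there is a maximal ideal $\mathfrak m_n$ that does not contain $r_1\cdots r_n$, modulo which $q$ has odd prime order $\ell_n$. Each nonzero element of $R_0$ lies in only finitely many $\mathfrak m_n$. In particular, the characteristic of the finite field $k_n=R_0/\mathfrak m_n$ tends to infinity. Let $R_n$ denote the localization of $R_0$ at $\mathfrak m_n$. No $q^j+q^{-j}$ vanishes in $k_n$, so $R_n$ is an $\bA$-algebra and Section 8 applies to it.

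Fix a nonprincipal ultrafilter on the positive integers. Let $\kk$ denote the ultraproduct of the $k_n$; it is a field of characteristic zero. Let $\mathbf Z$ denote the ultraproduct of the $Z(\cO_{R_n})$; it is a Poisson $\kk$-algebra. Both $\varphi$ and $\Gamma$ act on each $\cO_{R_n}$, and hence on $\mathbf Z$. Let $\mathbf Z_N$ denote the set of elements of $\mathbf Z$ that are represented by a sequence whose $n$th term has degree at most $N\ell_n$.

Let $P$ be the Poisson algebra of Section 3, over $\kk$. By Lemma \ref{lem:cheb} there is a $\Gamma$-equivariant Poisson homomorphism $P\to\mathbf Z$ that sends $a,b$ to the sequences $T_{\ell_n}(A),T_{\ell_n}(B)$. By Proposition \ref{prop:center}, it sends $\mathcal B_N$ to a basis for $\mathbf Z_N$. By Lemma \ref{lem:poly}(ii), it therefore maps $P_{\le N}$ bijectively onto $\mathbf Z_N$. So we may identify $P$ with $\bigcup_N\mathbf Z_N$.

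The maps $\varphi^{\pm1}$ multiply degrees by at most a constant. So $\varphi$ induces an automorphism of $P$. By Theorem \ref{thm:P} there is $g\in\Gamma$ such that $\psi=g^{-1}\varphi$ acts trivially on $P$. Hence for infinitely many $n$,
\[
T_{\ell_n}(\psi(A))=T_{\ell_n}(A)\qquad\text{in }\cO_{k_n}.
\]
Fix such an $n$ and write $\ell=\ell_n$. Since $U_{k_n}$ is a domain, the image of $\psi(A)$ in $\cO_{k_n}$ has degree $1$. Write it as $\alpha A+\beta B+\gamma$. The algebra $\cO_{k_n}$ maps onto the commutative polynomial ring $k_n[A,B]$, where we get $T_\ell(\alpha A+\beta B+\gamma)=T_\ell(A)$. Recall that $T_\ell(A)=A^\ell-\ell A^{\ell-2}+\cdots$. Comparing the terms of degree $\ell$, $\ell-1$, $\ell-2$ gives $\beta=0$, $\gamma=0$, and $\alpha^\ell=\alpha^{\ell-2}=1$. Since $\ell$ is odd, $\alpha=1$.

Now consider the coordinates of $\psi(A)-A$ with respect to an $\bA$-basis for $\cO_\bA$. Each is an element of $R_0$ divided by a product of factors $q^j+q^{-j}$. Each vanishes in $k_n$ for infinitely many $n$, so each is zero. Thus $\psi(A)=A$, and similarly $\psi(B)=B$. This shows that $\varphi$ is the image of $g$.

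Finally, an element of $\Gamma$ that acts trivially on $\Oq$ acts trivially on $P\subseteq\mathbf Z$. So it is the identity, by Theorem \ref{thm:P}.
\end{proof}

\begin{corollary}
The algebra $\Oq$ has no nonzero locally nilpotent $\FF$-linear derivation.
\end{corollary}
\begin{proof}
For such a derivation $\partial$, the automorphisms $\exp(\alpha\partial)$ with $\alpha\in\FF$ form a divisible group. The group $\Gamma$ is residually finite, so its only divisible subgroup is the trivial one.
\end{proof}

\noindent We end with the current algebra $\mathcal A_q$. By \cite{T21}, its center $\mathcal Z$ is a polynomial algebra in countably many variables, and $\mathcal A_q\cong\Oq\otimes\mathcal Z$.

\begin{corollary}
We have $\Aut(\mathcal A_q)=\Gamma\times\Aut(\mathcal Z)$.
\end{corollary}
\begin{proof}
An automorphism of $\mathcal A_q$ preserves $\mathcal Z$. After composing it with an element of $\Aut(\mathcal Z)$, we may assume that it is $\mathcal Z$-linear. It then extends to the $q$-Onsager algebra over the field of fractions of $\mathcal Z$. Apply Theorem \ref{thm:main} over that field.
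\end{proof}

\section{Directions for future research}

\begin{problem}\rm
Decide whether Theorem \ref{thm:main} holds in positive characteristic, for $q$ not a root of unity. Our proof uses characteristic zero in Sections 3--6.
\end{problem}

\begin{problem}\rm
Find the automorphisms of the division ring of fractions of $\Oq$. Theorem \ref{thm:K} suggests that they form a free product extended by $D$.
\end{problem}

\begin{problem}\rm
Is every injective endomorphism of $\Oq$ an automorphism?
\end{problem}

\begin{problem}\rm
Extend Theorem \ref{thm:main} to $U_q(\widehat{\mathfrak{sl}}_2)$ and to the generalized $q$-Onsager algebras of higher rank.
\end{problem}

\end{document}
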